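# Optimal Intrinsic Quantum Codes and a Bootstrap That Raises Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schur bootstrap of Kubischta and Teixeira transfers the depth of a code in a representation to its equivariant realizations. We determine how much protection this method can supply in an irreducible representation, and we give a bootstrap that creates depth. For any compact simple group $G$, we prove that the largest code of depth at least $d$ in the irrep $V_\lambda$ has dimension of order
$$\prod_{\alpha>0}\bigl(1+\langle\lambda,\alpha^\vee\rangle/d^2\bigr),$$
uniformly in $\lambda$ and $d$. The upper bound covers degenerate codes. The lower bound is attained with any prescribed logical action of any finite subgroup $\Gamma\subset G$, provided the central characters agree. Consequently every nontrivial irrep $V_\mu$ embeds $\Gamma$-equivariantly in $V_{N\mu}$ as a code of depth at least $d$ with $N=O(d^2)$, and this order is optimal. We also prove a converse to the Schur bootstrap, which turns bounds on depth into bounds on physical distance. As an application, every finite subgroup of $\mathrm{SU}(q)$ acts transversally on permutation-invariant codes of distance at least $d$ and length $O(d^2)$.

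**Index Terms:** quantum error correction, representation theory, intrinsic codes, coherent states, transversal gates

## I. Introduction

An intrinsic quantum code is a subspace of a representation $V$ of a group $G$. Its depth is the first tensor power of the adjoint representation that contains the type of an undetected error. Kubischta and Teixeira [1] introduced these notions and proved the *Schur bootstrap*: Knill–Laflamme (KL) conditions on isotypic error sectors survive every $G$-equivariant isometry out of $V$.

The bootstrap is a conditional statement. It needs a code as input, and it does not say which depths, dimensions and logical gates are available. Programming bounds address this question one representation at a time [2]. Growth rates have recently been found for symmetric powers of $\mathbb C^q$, that is, for permutation-invariant codes [3]–[7]. To our knowledge, no matching bounds were known for general highest weights, or for a general finite group of logical gates.

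We settle both questions up to constant factors. The governing quantity is
$$D(\lambda,d):=\prod_{\alpha>0}\left(1+\frac{\langle\lambda,\alpha^\vee\rangle}{d^2}\right).\tag{1}$$
By Weyl's formula, this is comparable to the dimension of the irrep with Dynkin labels $\lfloor\lambda_i/d^2\rfloor$. Our main result, Theorem 1, says that a code of depth at least $d$ in $V_\lambda$ has dimension $O(D(\lambda,d))$. It also says that every representation of a finite subgroup $\Gamma$, with the correct central character and with dimension at most a constant times $D(\lambda,d)$, occurs as such a code.

This yields a *depth bootstrap* (Theorem 2). If equivariance is required only for $\Gamma$, an isometry can carry an unprotected representation onto a code of any desired depth while keeping all the gates in $\Gamma$. The cost is a factor of order $d^2$ in the highest weight, and no smaller order is possible.

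We also prove a converse to the Schur bootstrap. Every multi-qudit realization of a depth-$d$ code in an $\mathrm{SU}(q)$ irrep has distance between $d$ and $(q-1)d$. Our bounds therefore hold for physical distance as well.

The KL conditions in this paper are exact. The constants depend on $G$, and in existence statements on $\Gamma$. We do not optimize them.

## II. Intuition: one resolution cell, many coherent states

This section is motivation and is not used in the proofs.

The coherent states of spin $n/2$ form a sphere, on which about $n$ of them can be placed almost orthogonally. An error of order below $d$ has as its expectation value a polynomial of degree below $d$ on that sphere. Such polynomials resolve only about $d^2$ cells, and each cell has room for about $n/d^2$ coherent states.

Put $K\lesssim n/d^2$ coherent states in each cell, and let the $k$th codeword be a superposition of the $k$th state from every cell. A low-order error can hardly distinguish or connect these codewords.

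For a general group, each positive root $\alpha$ contributes one complex direction, with room for about $1+\langle\lambda,\alpha^\vee\rangle/d^2$ states per cell. Multiplying gives (1).

This picture only suggests an approximate code. To make it exact, we insert an unknown $K\times K$ matrix in each cell and choose all these matrices at once by a fixed-point theorem.

## III. Main Results

### A. Preliminaries

Let $G$ be compact, simply connected and simple, with Lie algebra $\mathfrak g$, center $Z$, rank $r$, positive roots $R_+$ and Coxeter number $h$. For $\mathrm{SU}(q)$ we have $h=q$. Roots and coroots have height at most $h-1$.

For a dominant weight $\lambda$ with Dynkin labels $\lambda_1,\dots,\lambda_r$, write $\lambda_\alpha=\langle\lambda,\alpha^\vee\rangle$ and $|\lambda|=\max_i\lambda_i$. Weyl's dimension formula gives
$$h^{-|R_+|}D(\lambda,1)\le\dim V_\lambda\le D(\lambda,1).\tag{2}$$

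A subspace with projector $\Omega$ *detects* an operator $F$ if $\Omega F\Omega\in\mathbb C\,\Omega$. Following [1], the adjoint order of an irrep $\xi$ is the least $t$ with $\xi\subset\mathsf{Ad}^{\otimes t}$. We use two filtrations of the operator space $\mathscr L(V_\lambda)$:

- $\mathcal A_t$ is the sum of the full isotypic sectors of adjoint order at most $t$.
- $\mathcal E_s$ is the complex span of products of at most $s$ elements of $\mathfrak g$.

Both are closed under adjoints and under conjugation by $G$. A code has *depth at least $d$* if it detects $\mathcal A_{d-1}$. A one-dimensional subspace has infinite depth.

The Schur bootstrap [1, Lemma 1] states that if a code detects the $\xi$-isotypic sector of $\mathscr L(V)$, then its image under a $G$-equivariant isometry $V\to\mathcal H$ detects the $\xi$-isotypic sector of $\mathscr L(\mathcal H)$.

### B. A Converse to the Schur Bootstrap

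**Lemma 1 (Two-sided bootstrap).** *We have $\mathcal A_t\subseteq\mathcal E_{(h-1)t}$. Let a code in $V_\lambda$ have finite depth $d$, and let $\delta$ be its distance after an equivariant embedding into a tensor product of representations. Then $\delta\le(h-1)d$. If $G=\mathrm{SU}(q)$ and every factor is fundamental or antifundamental, then*
$$d\le\delta\le(q-1)d.\tag{3}$$

*Proof.* We use two results of Kostant [9]. The enveloping algebra of $\mathfrak g_{\mathbb C}$ is the tensor product of its center with the space of symmetrized harmonic polynomials. Moreover, an irrep of highest weight $\xi$ occurs among harmonic polynomials only in degrees at most the height of $\xi$.

The enveloping algebra maps equivariantly onto $\mathscr L(V_\lambda)$, and its center acts by scalars. Hence the $\xi$-sector lies in $\mathcal E_{\operatorname{ht}\xi}$. Weights of $\mathsf{Ad}^{\otimes t}$ have height at most $(h-1)t$, which proves the inclusion.

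Some element of $\mathcal A_d$ is undetected, so some product of at most $(h-1)d$ generators is undetected. On a tensor product, that product acts as a sum of operators of weight at most $(h-1)d$. One of them must be undetected.

Finally, operators on $w$ qudits transform in $(\mathbf 1\oplus\mathsf{Ad})^{\otimes w}$, so the Schur bootstrap gives $\delta\ge d$. ∎

### C. The Size of an Intrinsic Code

Let $\Gamma\subset G$ be finite. Call a unitary representation $\pi$ of $\Gamma$ *compatible with $\lambda$* if every element of $\Gamma\cap Z$ acts in $\pi$ by the same scalar as in $V_\lambda$. This is necessary for $\pi$ to occur in $V_\lambda$ at all.

**Theorem 1.** *There is a constant $C$ depending only on $G$, and for each finite $\Gamma\subset G$ a constant $c_\Gamma>0$, such that the following hold for all dominant $\lambda$ and all integers $d\ge1$.*

*(a) A code of dimension $K$ and depth at least $d$ in $V_\lambda$ satisfies $K\le C\,D(\lambda,d)$. If $K\ge2$, then also $d^2\le C|\lambda|$.*

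*(b) Let $\pi:\Gamma\to\mathrm U(K)$ be compatible with $\lambda$, and let $K\le c_\Gamma D(\lambda,d)$. Then there is an isometry $\mathcal V:\mathbb C^K\to V_\lambda$ whose image has depth at least $d$ and which satisfies*
$$\gamma\,\mathcal V=\mathcal V\,\pi(\gamma)\qquad\text{for all }\gamma\in\Gamma.$$

Take $\Gamma$ trivial and recall that $K=1$ is always possible. Then the largest dimension at depth at least $d$ is
$$K_{\max}(\lambda,d)=\Theta_G\bigl(D(\lambda,d)\bigr).\tag{4}$$
Since $D(\lambda,d)\ge|\lambda|/d^2$, it also follows that the greatest depth of a logical qubit in a nontrivial $V_\lambda$ is $\Theta_G(\sqrt{|\lambda|})$.

We prove (a) in Section III-E and (b) in Section III-F.

### D. The Depth Bootstrap

**Theorem 2 (Depth bootstrap).** *Let $\Gamma\subset G$ be finite. There are constants $C_\Gamma$ and $c_G>0$ such that, for every dominant $\mu\ne0$ and every $d\ge1$:*

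*(a) If $N\ge C_\Gamma d^2$ and $N\equiv1\pmod{|Z|}$, there is a $\Gamma$-equivariant isometry $V_\mu\to V_{N\mu}$ whose image has depth at least $d$.*

*(b) If $N<c_Gd^2$, no isometry $V_\mu\to V_{N\mu}$, equivariant or not, has an image of depth at least $d$.*

*Proof.* Put $x=N/d^2$, so that $D(N\mu,d)=\prod_\alpha(1+x\mu_\alpha)$.

(a) Some $\mu_\alpha$ is at least $1$. For $x\ge1$, (2) therefore gives $D(N\mu,d)\ge(x/2)\dim V_\mu$. The congruence makes the central characters agree. So Theorem 1(b) applies once $x\ge\max(1,2/c_\Gamma)$.

(b) Suppose such an isometry exists and $x\le1$. Theorem 1(a) gives $1\le Cx|\mu|$. A simple root with $\mu_\alpha=|\mu|$ then contributes a factor at most $(C+1)x|\mu|$ to $D(N\mu,d)$. Hence
$$\dim V_\mu\le C\,D(N\mu,d)\le C(C+1)\,x\,h^{|R_+|}\dim V_\mu,$$
which bounds $x$ from below. ∎

Thus any code in $V_\mu$ can be raised to depth $d$ while keeping its logical gates from $\Gamma$. The Schur bootstrap then carries the result to every realization of $V_{N\mu}$.

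For $d\ge2$, the finite group cannot be replaced by a closed subgroup of positive dimension. By the Eastin–Knill argument [1], [10], the Lie algebra of that subgroup would act on the code by scalars. But no nonzero element of $\mathfrak g$ is scalar on $V_\mu$.

### E. The Upper Bound

**Lemma 2.** *Let a $K$-dimensional code in an irrep $V$ detect every $G$-conjugate of a nonzero operator $F\ge0$. Then $K\le\operatorname{Tr}F/\|F\|$.*

*Proof.* Write $\Omega gFg^{-1}\Omega=c_g\Omega$, and let $v$ be a unit top eigenvector of $F$. From $F\ge\|F\|\,|v\rangle\langle v|$ we get $c_g\ge\|F\|\,\|\Omega gv\|^2$. By Schur's lemma, the Haar averages of $c_g$ and $\|\Omega gv\|^2$ are $\operatorname{Tr}F/\dim V$ and $K/\dim V$. ∎

*Proof of Theorem 1(a).* Implied constants depend only on $G$. Integrals are over $G/Z$.

Let $v$ be a unit highest weight vector. Let $f\ge0$ be a nonzero polynomial of degree at most $d-1$ in the entries of $\mathsf{Ad}(g)$, and set
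$$F=\int f(g)\,|gv\rangle\langle gv|\,dg.$$
The map $f\mapsto F$ intertwines left translation with conjugation, so $F\in\mathcal A_{d-1}$. Lemma 2 and $\|F\|\ge\langle v,Fv\rangle$ give
$$\frac1K\ge\frac{\int f(g)\,|\langle v,gv\rangle|^2\,dg}{\int f(g)\,dg}.\tag{5}$$

We take $f$ to be a Jackson kernel. Put $n_G=\dim G\ge3$, and define $\varphi(g)\in[0,\pi/2]$ by
$$\sin^2\varphi=\frac{n_G-\operatorname{Tr}\mathsf{Ad}(g)}{2n_G}=\frac{\|\mathsf{Ad}(g)-1\|_{\mathrm{HS}}^2}{4n_G}.$$
This angle is comparable to the Riemannian distance from $g$ to the identity of $G/Z$. Set
$$k=2\left\lfloor\frac{d-1}{2n_G}\right\rfloor+1\asymp d,\qquad f=\left(\frac{\sin k\varphi}{k\sin\varphi}\right)^{2n_G}.$$
Since $k$ is odd, $f$ is a polynomial in $\sin^2\varphi$ of degree $n_G(k-1)\le d-1$.

We have $f\gtrsim1$ for $\varphi\le\pi/(2k)$, and $f\lesssim\min\{1,(d\varphi)^{-2n_G}\}$ everywhere. Summing over dyadic shells gives
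$$\int f\asymp d^{-n_G},\qquad\int f\varphi^2\lesssim d^{-n_G-2}.\tag{6}$$

Write $H\in\mathfrak g$ as $H_0+\sum_{\alpha>0}(y_\alpha e_\alpha-\bar y_\alpha e_{-\alpha})$. Here $H_0$ lies in the Cartan subalgebra, and $e_{\pm\alpha}$ are standard $\mathfrak{sl}_2$ generators with $e_\alpha^\dagger=e_{-\alpha}$. The vectors $e_{-\alpha}v$ are orthogonal to $v$ and to each other, with squared norms $\lambda_\alpha$. So $iH$ has variance $\sum_\alpha\lambda_\alpha|y_\alpha|^2$ in the state $v$. The spectral theorem and $\cos x\ge1-x^2/2$ now give
$$|\langle v,e^Hv\rangle|^2\ge1-\sum_\alpha\lambda_\alpha|y_\alpha|^2.\tag{7}$$

For a small constant $b>0$, consider the box
$$|H_0|\le b/d,\qquad|y_\alpha|\le b\,(d^2+\lambda_\alpha)^{-1/2}.$$
On its image under the exponential map, $f\gtrsim1$ and (7) is at least $1/2$. That image has measure
$$\gtrsim d^{-r}\prod_{\alpha>0}(d^2+\lambda_\alpha)^{-1}=d^{-n_G}/D(\lambda,d).$$
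With (5) and (6), this proves $K\lesssim D(\lambda,d)$.

Choosing $H$ of minimal length with $e^H=g$ in (7) also gives $1-|\langle v,gv\rangle|^2\lesssim|\lambda|\varphi^2$. Then (5) and (6) yield $1-1/K\lesssim|\lambda|/d^2$, which is the second claim. ∎

### F. Covariant Codes of Optimal Size

Two ideas in this proof come from earlier work. Combining a sampling inequality with a topological existence argument follows the work of Bondarenko, Radchenko and Viazovska on spherical designs [11]. Obtaining covariance by averaging an encoding follows Denys and Leverrier [12].

For vectors $z$ and $u$, the symbol $|\cdot|$ denotes the largest modulus of a coordinate. We write $\|\cdot\|_1$ for the trace norm.

**Lemma 3 (Sampling).** *For each $m\ge1$ there is $B\ge2$ with the following property. For every integer $t\ge1$ there are a spacing $\eta\in[1/(Bt),1/t]$ and weights $0<w_a\le1$ on the grid $\mathcal N=(\eta\mathbb Z\cap[-1,1])^{2m}$, with $|\mathcal N|\le B^t$, such that*
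$$\mathsf N(p):=\sum_{a\in\mathcal N}w_a\|p(a)\|_1$$
*satisfies*
$$\mathsf N(\partial_jp)\le Bt\,\mathsf N(p),\qquad\sup_{u\in\mathbb C^{2m},\,|u|\le1}\|p(u)\|_1\le B^t\,\mathsf N(p)\tag{8}$$
*for every polynomial $p$ of degree at most $t$ with matrix coefficients of any size.*

The proof is in Appendix A. Iterating the first inequality gives $\mathsf N(\partial^\beta p)\le(Bt)^{|\beta|}\mathsf N(p)$ for a multi-index $\beta$ of total degree $|\beta|$. Since $t\eta\le1$, it follows that for $y\ge0$,
$$\sum_{\beta\ne0}\frac{(y\eta)^{|\beta|}}{\beta!}\,\mathsf N(\partial^\beta p)\le(e^{2mBy}-1)\,\mathsf N(p).\tag{9}$$

Let $V_1,\dots,V_r$ be the fundamental representations. The flag variety $X\subset\prod_i\mathbb P(V_i)$ is the orbit of the tuple of highest weight lines. We represent $x\in X$ by unit vectors $x_i\in V_i$. Its coherent state is
$$x^\lambda=\bigotimes_ix_i^{\otimes\lambda_i}\in V_\lambda\subset\bigotimes_iV_i^{\otimes\lambda_i}.$$
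Let $X_i$ be the projection of $X$ to the first $i$ factors. Its complex dimension $m_i$ is the number of positive roots that involve at least one of the first $i$ simple roots. Put $m_0=0$.

**Lemma 4 (Chart).** *Fix an ordering of the simple roots, an index $1\le\ell\le r$ and a radius $R_0\ge1$. Put $m=m_\ell$. There are a $\Gamma$-invariant closed subvariety $Y\subset X$, a holomorphic map $z\mapsto x(z)\in Y$ defined near the polydisc $|z|\le2R_0$ in $\mathbb C^m$, and constants $\kappa>0$ and $A\ge1$, such that for $z,z'$ in this polydisc:*

1. $|\langle x_i(z),x_i(z')\rangle|\ge1/2$ *for all $i\le r$.*
2. $\sum_{i'\le i}\bigl(1-|\langle x_{i'}(z),x_{i'}(z')\rangle|^2\bigr)\ge2\kappa\sum_{j\le m_i}|z_j-z_j'|^2$ *for all $i\le\ell$.*
3. $|\langle x_1(z),\gamma x_1(z')\rangle|\le e^{-\kappa}$ *for all $\gamma\in\Gamma\setminus Z$.*
4. *If a polynomial $P$ is homogeneous of degree at most $s$ in each $x_i$, where $s\ge1$, then $\sup_Y|P|\le A^s\sup_{|z|\le1}|P(x(z))|$.*

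The proof is in Appendix B.

Order the simple roots so that $\lambda_1\ge\dots\ge\lambda_r$. Put $\Lambda_j=\lambda_i$ for $m_{i-1}<j\le m_i$.

**Lemma 5.** *There are constants $C_0\ge1$ and $c_0>0$, depending only on $G$ and $\Gamma$, with the following property. Let $s\ge1$, suppose $\lambda_\ell\ge C_0s^2$, and let $\pi$ be compatible with $\lambda$ and of dimension*
$$K\le c_0\prod_{j=1}^{m_\ell}\frac{\Lambda_j}{s^2}.$$
*Then there is a $\Gamma$-equivariant isometry $\mathbb C^K\to V_\lambda$ whose image detects $\mathcal E_s$.*

*Proof.* There are finitely many orderings and values of $\ell$, so we may fix both. Put $m=m_\ell$.

*Step 1: constants.* Take $B$ from Lemma 3, and apply Lemma 4 with $R_0=8mB^2$. Put $A_1=2^rA^2$. Choose an integer $t_0$ and numbers $\varepsilon\in(0,1/8)$ and $R\ge1$ with
$$2^{t_0}\ge32A_1,\qquad e^{2mB\varepsilon}\le\frac98,\qquad\sum_{0\ne\nu\in\mathbb Z[i]^m}e^{-\kappa R^2\|\nu\|^2+2mB(1+\|\nu\|)}\le\frac18,\tag{10}$$
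where $\|\nu\|$ is the Euclidean norm. None of these choices depends on $\lambda$, $s$ or $K$. We use the grid of Lemma 3 for $t=t_0s$, and identify $\mathbb R^{2m}$ with $\mathbb C^m$.

*Step 2: the ansatz.* Put $n_j=\lfloor\eta\sqrt{\Lambda_j}/R\rfloor$. If $C_0$ is large, every $n_j$ is at least $1$. The lattice $\mathcal L=\prod_j(\eta/n_j)\mathbb Z[i]$ contains $\mathcal N$. The number of its points with all real coordinates in $[0,\varepsilon\eta]$ is
$$\prod_j(\lfloor\varepsilon n_j\rfloor+1)^2\ge\left(\frac{\varepsilon}{2RBt_0}\right)^{2m}\prod_j\frac{\Lambda_j}{s^2},$$
and this number is at most $\lambda_1^m$. Let $c_0$ be the prefactor on the right. Then $K\le\lambda_1^m$, and we can choose distinct such points $o_1,\dots,o_K$.

The points $a+o_k$, for $a\in\mathcal N$, are distinct points of $\mathcal L$ in the polydisc $|z|\le2$. Put $e_{ak}=x(a+o_k)^\lambda$. We say that a pair $(a,k),(a',k')$ has *displacement* $\nu\in\mathbb Z[i]^m$ if
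$$(a'+o_{k'})-(a+o_k)=(\eta\nu_j/n_j)_j.$$
Lemma 4(2), summation by parts and the inequality $y\le e^{-(1-y^2)/2}$ give
$$|\langle x(z)^\lambda,x(z')^\lambda\rangle|\le\exp\Bigl(-\kappa\sum_j\Lambda_j|z_j-z'_j|^2\Bigr).$$
So for a pair with displacement $\nu$,
$$|\langle e_{ak},e_{a'k'}\rangle|\le e^{-\kappa R^2\|\nu\|^2}.\tag{11}$$

Let $\mathcal S$ be the compact convex set of tuples $S=(S_a)_{a\in\mathcal N}$ of Hermitian $K\times K$ matrices with $\|S_a\|\le1$. For $S\in\mathcal S$, put $\Theta_a=(1+S_a)^{1/2}$, so that $\|\Theta_a\|\le\sqrt2$. Define
$$\mathcal V_0=\sum_{a,k}\sqrt{w_a}\,|e_{ak}\rangle\langle k|\,\Theta_a,\qquad\mathcal V=\sum_{\gamma\in\Gamma/(\Gamma\cap Z)}\gamma\,\mathcal V_0\,\pi(\gamma)^{-1}.\tag{12}$$
Compatibility makes $\mathcal V$ well defined, and it is $\Gamma$-equivariant for every $S$.

*Step 3: symbols of errors.* An error $F\in\mathcal E_s$ acts on $\bigotimes_iV_i^{\otimes\lambda_i}$ as a sum of operators on at most $s$ factors. With $s_i=\min(s,\lambda_i)$, we can therefore write
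$$\langle x^\lambda,Fy^\lambda\rangle=P_F(x,y)\prod_i\langle x_i,y_i\rangle^{\lambda_i-s_i},\tag{13}$$
where $P_F$ is homogeneous of degree $s_i$ in $\bar x_i$ and in $y_i$.

Introduce the coordinates $u_{2j-1}=(z'_j+\bar z_j)/2$ and $u_{2j}=(z'_j-\bar z_j)/(2i)$. For $z'=z$, the vector $u$ is real and equals $z$. Define
$$\sigma_F(u)=\frac{\langle x(z)^\lambda,F\,x(z')^\lambda\rangle}{\langle x(z)^\lambda,x(z')^\lambda\rangle}.$$
This ratio does not depend on the normalization of the vectors. By Lemma 4(1), it is holomorphic for $|u|\le R_0$. Let $p_F$ be its Taylor polynomial of degree $t$ at $0$. The map $F\mapsto p_F$ is linear and sends the identity to $1$. If $F$ is Hermitian, $p_F$ has real coefficients.

Now fix any finite list of Hermitian errors $F_b\in\mathcal E_s$ and Hermitian $K\times K$ matrices $H_b$. Set
$$\sigma=\sum_b\sigma_{F_b}H_b,\qquad p=\sum_bp_{F_b}H_b,\qquad Q=2^{rs}\sup_{Y\times Y}\Bigl\|\sum_bP_{F_b}H_b\Bigr\|_1.$$
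We have
$$\sup_{|u|\le R_0}\|\sigma(u)\|_1\le Q\le A_1^s\sup_{|u|\le1}\|\sigma(u)\|_1.\tag{14}$$
The first inequality follows from (13) and Lemma 4(1). For the second, compose with a norming linear functional and apply Lemma 4(4) in each of the two arguments.

Write $\sigma=\sum_\beta\sigma_\beta u^\beta$. Cauchy's estimates and the choice of $R_0$ give
$$\varrho:=\sum_{|\beta|>t}2^{|\beta|}\|\sigma_\beta\|_1\le Q\sum_{j>t}\Bigl(\frac{4m}{R_0}\Bigr)^j\le Q\,(2B^2)^{-t}.$$
By (8) and (14), $Q\le A_1^s(B^t\mathsf N(p)+\varrho)$. Since $A_1^s2^{-t}\le1/32$, we conclude that
$$Q\le2A_1^sB^t\,\mathsf N(p),\qquad B^t\varrho\le\mathsf N(p)/16.\tag{15}$$

*Step 4: the main estimate.* Write $\operatorname{Re}M=(M+M^\dagger)/2$. For Hermitian $F\in\mathcal E_s$, define the defect
$$\Psi_S(F)=\operatorname{Re}(\mathcal V_0^\dagger F\mathcal V)-\sum_aw_a\,p_F(a)(1+S_a).$$
We claim that for every $S\in\mathcal S$,
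$$\Bigl|\sum_b\operatorname{Tr}H_b\Psi_S(F_b)\Bigr|\le\mathsf N(p).\tag{16}$$

The identity coset in (12) contributes to $\sum_b\operatorname{Tr}H_b\mathcal V_0^\dagger F_b\mathcal V$ the amount
$$\sum_{a,k,a',k'}\sqrt{w_aw_{a'}}\,\langle e_{ak},e_{a'k'}\rangle\,\langle k'|\Theta_{a'}\,\sigma(u)\,\Theta_a|k\rangle.\tag{17}$$
Here $u$ corresponds to $(z,z')=(a+o_k,a'+o_{k'})$, so $|u|\le2$.

Group the terms by displacement. Because $\varepsilon<1/2$, the displacement $\nu$ determines $a'-a$. For fixed $\nu$ and $a$, the correspondence $k\mapsto k'$ is a partial bijection. The entries of a matrix along a partial bijection have total modulus at most its trace norm, since that total is its pairing with a partial isometry. Hence, for any matrix $M$,
$$\sum_k|\langle k'|\Theta_{a'}M\Theta_a|k\rangle|\le2\|M\|_1.\tag{18}$$
We apply (18) to each Taylor coefficient separately, which avoids losing a factor of $K$. There are four error terms.

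(i) *The part $p$ of $\sigma$, with $\nu=0$.* Expand $p(a+o_k)$ about $a$. The constant terms give $\sum_aw_a\operatorname{Tr}p(a)(1+S_a)$, which is exactly the quantity subtracted in $\Psi_S$. By (9), (10) and (18), the other terms total at most
$$2(e^{2mB\varepsilon}-1)\mathsf N(p)\le\mathsf N(p)/4.$$

(ii) *The part $p$, with $\nu\ne0$.* Both $|u-a|$ and $|u-a'|$ are at most $\eta(1+\|\nu\|)$. Take absolute values and use $\sqrt{w_aw_{a'}}\le(w_a+w_{a'})/2$. Expand $p$ about $a$ in the term with $w_a$, and about $a'$ in the term with $w_{a'}$. By (9)–(11) and (18), the total is at most
$$2\sum_{\nu\ne0}e^{-\kappa R^2\|\nu\|^2+2mB(1+\|\nu\|)}\,\mathsf N(p)\le\mathsf N(p)/4.$$

(iii) *The remainder $\sigma-p$.* Expand about $0$. By (10), (11), (15) and (18), the total is at most
$$2\varrho\,|\mathcal N|\sum_\nu e^{-\kappa R^2\|\nu\|^2}\le4B^t\varrho\le\mathsf N(p)/4.$$

(iv) *The other cosets.* Since $Y$ is $\Gamma$-invariant, (13) and Lemma 4(3) give, for $\gamma\notin Z$,
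$$\Bigl\|\sum_b\langle e_{ak},F_b\,\gamma\,e_{a'k'}\rangle H_b\Bigr\|_1\le Q\,e^{-\kappa(\lambda_1-s)}.$$
Summing term by term and using (15), these cosets contribute at most
$$2|\Gamma|(KB^t)^2Q\,e^{-\kappa(\lambda_1-s)}\le4|\Gamma|\,\lambda_1^{2m}\bigl(A_1B^{3t_0}e^\kappa\bigr)^se^{-\kappa\lambda_1}\,\mathsf N(p).$$
We have $s\le\lambda_1/C_0$ and $\lambda_1\ge C_0$. So this is at most $\mathsf N(p)/4$ once $C_0$ is large.

Adding the four bounds and taking real parts proves (16).

*Step 5: the fixed point.* Give the real space of Hermitian tuples $(M_a)_{a\in\mathcal N}$ the norm $\sum_aw_a\|M_a\|_1$. Under the pairing $\sum_aw_a\operatorname{Tr}M_aS_a$, its dual unit ball is $\mathcal S$.

By (16), the rule $(p(a))_a\mapsto-\sum_b\operatorname{Tr}H_b\Psi_S(F_b)$ is a well-defined linear functional of norm at most $1$ on a subspace. The Hahn–Banach theorem therefore gives $S'\in\mathcal S$ with
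$$\sum_aw_a\,p_F(a)S'_a=-\Psi_S(F)\qquad\text{for all Hermitian }F\in\mathcal E_s.\tag{19}$$

For each $S$, the solutions $S'\in\mathcal S$ of (19) form a nonempty convex set. The correspondence has closed graph because $\Psi_S$ is continuous in $S$. Kakutani's theorem [13] states that such a correspondence on a compact convex subset of Euclidean space has a fixed point. At a fixed point $S'=S$, equation (19) becomes
$$\operatorname{Re}(\mathcal V_0^\dagger F\mathcal V)=\tau(F)\,1,\qquad\tau(F):=\sum_aw_a\,p_F(a).$$

By equivariance,
$$\mathcal V^\dagger F\mathcal V=\sum_\gamma\pi(\gamma)\,\mathcal V_0^\dagger(\gamma^{-1}F\gamma)\mathcal V\,\pi(\gamma)^{-1}.$$
Taking Hermitian parts shows that $\mathcal V^\dagger F\mathcal V$ is the scalar $\sum_\gamma\tau(\gamma^{-1}F\gamma)$. For $F=1$ this scalar is positive, so a multiple of $\mathcal V$ is an isometry. Hermitian elements span $\mathcal E_s$, so the image detects $\mathcal E_s$. ∎

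*Proof of Theorem 1(b).* Put $s=(h-1)d$. By Lemma 1, it is enough to detect $\mathcal E_s$. Let $\ell$ be the number of labels with $\lambda_i\ge C_0s^2$.

Exactly $m_i-m_{i-1}$ positive roots have the $i$th simple root as the first one they involve. Each of them satisfies $\lambda_\alpha\le h\lambda_i$. Therefore
$$D(\lambda,d)\le C_1\prod_{j=1}^{m_\ell}\frac{\Lambda_j}{s^2},\qquad C_1=(1+h^3C_0)^{|R_+|}.$$
Take $c_\Gamma=\min(c_0,1/2)/C_1$. If $\ell=0$, then $c_\Gamma D(\lambda,d)<1$ and there is nothing to prove. Otherwise Lemma 5 applies. ∎

## IV. Example: Prescribed Transversal Gates at Every Distance

### A. Icosahedral Qubit Codes

The binary icosahedral group $2I\subset\mathrm{SU}(2)$ acts transversally on a $((7,2,3))$ permutation-invariant code [14]. Let $\pi$ be either two-dimensional irrep of $2I$, and let $V_\lambda=\operatorname{Sym}^n\mathbb C^2$. Then $\pi$ is compatible with $\lambda$ exactly when $n$ is odd, and $D(\lambda,d)=1+n/d^2$.

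By Theorem 1(b) and Lemma 1, there is an absolute constant $C'$ with the following property. For every $d$ and every odd $n\ge C'd^2$, there is a permutation-invariant $((n,2,\ge d))$ code on which $\gamma^{\otimes n}$ implements $\pi(\gamma)$ for all $\gamma\in2I$.

Zhang and Chen [3] proved that $n\ge d(d+1)/2+1$ is necessary for $d\ge2$, even with no gate requirement. So icosahedral gates cost at most a constant factor in length.

### B. Arbitrary Finite Gate Groups

Let $\Gamma\subset\mathrm{SU}(q)$ be any finite group, and apply Theorem 2 to $V_\mu=\mathbb C^q$. For every $n\ge C_\Gamma d^2$ with $n\equiv1\pmod q$, we obtain a permutation-invariant $((n,q,\ge d))_q$ code whose encoding satisfies
$$\gamma^{\otimes n}\,\mathcal V=\mathcal V\,\gamma\qquad(\gamma\in\Gamma).$$
This covers $3.A_6\subset\mathrm{SU}(3)$, which is used at distance two in [1]. It also covers the two-qubit $A_7$ gate group, realized at distance three in [15].

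## V. Example: $\mathrm{SU}(3)$ and Higher-Rank Codes

### A. All Irreps of $\mathrm{SU}(3)$

For Dynkin labels $(a,b)$, equation (4) reads
$$K_{\max}\asymp\Bigl(1+\frac a{d^2}\Bigr)\Bigl(1+\frac b{d^2}\Bigr)\Bigl(1+\frac{a+b}{d^2}\Bigr).$$
For $a\ge b$ there are three regimes.

| Regime | Order of $K_{\max}$ |
|---|---|
| $a\le d^2$ | $1$ |
| $b\le d^2\le a$ | $a^2/d^4$ |
| $d^2\le b$ | $a^2b/d^6$ |

In the middle regime, raising $b$ from $0$ to $d^2$ enlarges the Hilbert space by a factor of order $d^2$. It changes the size of the best code by at most a constant factor.

### B. Depth Versus Conventional Distance

Both ends of (3) occur for $q=3$. Let $\mathcal I$ be the two-dimensional zero weight space of the adjoint irrep $\mathbf 8$.

In $\mathbf 3\otimes\bar{\mathbf 3}$, this code consists of the vectors $\sum_ic_i|ii\rangle$ with $\sum_ic_i=0$. It does not detect $|0\rangle\langle0|\otimes1$. So this realization has distance $1$, and $\mathcal I$ has depth $1$.

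Next realize $\mathbf 8$ as the $e^{2\pi i/3}$-eigenspace of the cyclic shift on $\mathbf 3^{\otimes3}$. A traceless one-site operator has the same compression on all three sites, namely one third of the corresponding generator. Every generator compresses to zero on the zero weight space. This realization therefore has distance at least $2$, and exactly $2$ by (3).

Thus the identification of depth with distance for fundamental qudits in [1] is valid for qubits, but in general it must be replaced by (3).

### C. The Reach of the Schur Bootstrap on $n$ Qudits

Fix $q$. Among codes of distance at least $\delta$ that lie in an irreducible $\mathrm{SU}(q)$-subrepresentation of $(\mathbb C^q)^{\otimes n}$, the largest dimension is
$$\Theta_q\Bigl((1+n/\delta^2)^{q(q-1)/2}\Bigr).$$
The upper bound follows from (3), (4) and $\lambda_\alpha\le n$. For the lower bound, use a Young diagram with $n$ boxes whose Dynkin labels are all at least $\lfloor2n/(q(q-1))\rfloor$.

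For the symmetric power, the same argument gives the exponent $q-1$. So for $q\ge3$, nonsymmetric irreps outperform every permutation-invariant code by a power of $n/\delta^2$.

## VI. Conclusion

Up to constants, requiring depth $d$ has the same effect on the available dimension as dividing the highest weight by $d^2$. This holds for every irrep of every compact simple group. Prescribing a finite group of logical gates changes only the constant. Together with the two-sided bootstrap, this determines the order of the parameters that irreducible intrinsic codes can deliver on qudits.

Several questions remain. The fixed-point argument gives no efficient encoder or decoder. We have not determined the leading constants, or their dependence on the rank and on $\Gamma$. Reducible representations are also outside Theorem 1, since their multiplicity spaces can carry information.

## Appendix A: Proof of the Sampling Lemma

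We first treat one variable. Let $J$ be a large absolute constant divisible by $4$, and put
$$L=Jt,\qquad\eta=\frac\pi{2L},\qquad w(x)=\Bigl(\frac{\sin x}x\Bigr)^L.$$
The weights are $w_a=w(a)$ for $a\in\eta\mathbb Z\cap[-1,1]$.

The points $k\pi/(8t)$, for $0\le k\le t$, belong to the grid and have weight at least $0.97^L$. Lagrange interpolation at these points gives, for complex $u$,
$$\|p(u)\|_1\le(|u|+1)^t\Bigl(\frac{8t}\pi\Bigr)^t\frac{2^t}{t!}\,0.97^{-L}\,\mathsf N(p)\le\bigl(14(|u|+1)\bigr)^t\,0.97^{-L}\,\mathsf N(p).\tag{A1}$$
This proves the second inequality in (8).

Put $T=wp$. For real $|x|>1$ we have $|\sin x/x|\le\min(0.85,1/|x|)$. So (A1) implies
$$\|T(x)\|_1\le28^t\,0.97^{-L}\,0.85^{L-t-2}\,x^{-2}\,\mathsf N(p).$$
The sum of $x^{-2}$ over $x\in\eta\mathbb Z$ with $|x|>1$ is at most $2L$. Choose $J$ so that $2L\cdot28^t\,0.97^{-L}\,0.85^{L-t-2}\le1$ for all $t\ge1$. Then
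$$\sum_{x\in\eta\mathbb Z}\|T(x)\|_1\le2\,\mathsf N(p).$$

The entries of $T$ are entire of exponential type at most $L$ and bounded on $\mathbb R$. For such functions, the Riesz–Boas interpolation formula [16] states that
$$T'(x)=\frac{4L}{\pi^2}\sum_{k\in\mathbb Z}\frac{(-1)^k}{(2k+1)^2}\,T\bigl(x+(2k+1)\eta\bigr).$$
The coefficients have total modulus $L$, so $\sum_{x\in\eta\mathbb Z}\|T'(x)\|_1\le2L\,\mathsf N(p)$.

On $[-1,1]$ we have $|w'/w|=L|\cot x-1/x|\le L$. From $wp'=T'-w'p$ we conclude that $\mathsf N(p')\le3L\,\mathsf N(p)$.

In $2m$ variables, take product weights and apply these inequalities one variable at a time. The grid has at most $(3Jt)^{2m}$ points. All the claims hold once $B$ is large in terms of $m$. ∎

## Appendix B: Construction of the Chart

*The variety.* The quotient $X/\Gamma$ is projective, so there is a finite morphism $f$ from $X$ to a projective space that is constant on $\Gamma$-orbits. Put $e=\dim X-m$, and note that $e<\dim f(X)$.

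Bertini's irreducibility theorem [17] states that, under a morphism from an irreducible variety, the preimage of a general linear subspace of codimension less than the dimension of the image is irreducible. Let $Y$ be such a preimage for codimension $e$, with $Y=X$ if $e=0$. Then $Y$ is irreducible, $\Gamma$-invariant and of dimension $m$.

Every fiber of $X\to X_\ell$ is projective of dimension $e$, and so is its image under $f$. That image meets the linear subspace, so $Y\to X_\ell$ is onto. By generic smoothness, this map is a local biholomorphism on a dense Zariski-open subset of the smooth locus of $Y$.

Since $G$ is simple, only central elements act trivially on $X_1$. We can therefore pick a point $x^0$ in that open subset whose line $[x_1^0]$ is moved by every $\gamma\in\Gamma\setminus Z$.

*Properties 1–3.* The maps $X_\ell\to\dots\to X_1$ are holomorphic submersions. So there are coordinates $z_1,\dots,z_m$ on $Y$, centered at $x^0$, whose first $m_i$ members are pulled back from coordinates on $X_i$ for each $i\le\ell$.

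On a small closed polydisc, properties 1 and 3 hold by continuity. The left side of property 2 is comparable to the squared distance between the images of the two points in $X_i$, which proves property 2. Rescaling $z$ makes the polydisc as large as required and only changes $\kappa$.

*Property 4.* This is a Bernstein–Walsh type inequality, and we prove it by the usual chain of balls. Let $\widetilde Y\to Y$ be a resolution of singularities [18]. Then $\widetilde Y$ is a compact complex manifold, and it is connected because $Y$ is irreducible. Let $U\subset\widetilde Y$ be the preimage of $\{x(z):|z|<1\}$.

Normalize $\sup_Y|P|=1$. Call an open set $O\subset\widetilde Y$ *controlled* if there are $C_O\ge1$ and $\theta\in(0,1]$, independent of $P$ and $s$, with
$$\sup_O|P|\le C_O^s\bigl(\sup_U|P|\bigr)^\theta.$$
The set $U$ itself is controlled.

On a small closed coordinate ball, choose nonvanishing holomorphic representatives of the $x_i$. Evaluating $P$ on them gives a holomorphic function whose modulus agrees with $|P|$ up to a factor $e^{O(s)}$. Hadamard's three-circle theorem, applied on complex lines through the center, then shows the following. If the center has a controlled neighborhood, every strictly smaller concentric ball is controlled.

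Hence the set of points with a controlled neighborhood is open and closed. It is nonempty, so it is all of $\widetilde Y$. By compactness, $\widetilde Y$ itself is controlled. This says that $1\le C_{\widetilde Y}^s(\sup_U|P|)^\theta$, which is property 4 with $A=C_{\widetilde Y}^{1/\theta}$. ∎

## Appendix C: Related Work

The framework, the notion of depth and the inequality $\delta\ge d$ are due to Kubischta and Teixeira [1]. Their sequel [2] gives semidefinite programming bounds and proves that depth equals distance for permutation-invariant codes. Bumgardner [19] and Okada [20] earlier studied the filtration $\mathcal E_s$ and linear programming bounds.

The closest asymptotic results concern symmetric powers. Zhang and Chen [3] show that the minimum length at fixed logical dimension is of order $d+d^2/(q-1)$, also by way of coherent states. Barg [4] proves $n\ge(1-o(1))Kt^2$ for qubit codes correcting $t$ errors, and reports a similar independent bound of van Meer et al. [5]. Constructions appear in [6], [7], [19]. The bounds in [3], [4] have explicit constants, and [3] is uniform in $q$. We do not improve them in those respects, and we claim no priority for symmetric powers without a gate requirement. Theorem 1 extends the matching orders to all highest weights and all simple types, with a prescribed finite logical action.

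For an arbitrary space of detectable errors, Knill, Laflamme and Viola [21] use Tverberg's theorem to obtain a code whose dimension is about $\dim V$ divided by the square of the dimension of that space. Their argument gives no control over logical gates. Already for spin $n/2$, it yields order $n/d^4$, compared with the optimal $n/d^2$.

Exact codes covariant under finite groups are known when the sites carry the regular representation [22]. Inside large irreps, Jakob [8] shows that full symmetry sectors of a finite group have bounded distance, while their subspaces can have arbitrarily large distance. That paper also uses Kostant's decomposition. Theorem 1 determines, up to constants, how large the irrep must be for a given depth and logical representation.

Superpositions over constellations of coherent states are used in quantum spherical codes [23]. The step added here is the matrix-valued correction in Steps 4 and 5 of Lemma 5, which makes the KL conditions and the covariance exact at once while losing only a constant factor in dimension.
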